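# A short proof of the effective implicit function theorem over $\mathbb F_{\ell^k}((t))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Gourevitch, Kazhdan and Sayag proved an implicit function theorem for varieties over $\mathbb F_\ell$ that is uniform over the fields $\mathbb F_{\ell^k}((t))$, together with companion results on surjectivity and on push-forwards of measures. We give a short, self-contained proof of all seven of their main statements. Bounded sequences of points are the points of the variety over a single local ring, and the implicit function theorem is Hensel's lemma for that ring. The proof also gives radii that are linear in the given radius.

## 1. Statements and previous work

### Definitions

We use the definitions of [1]. Fix a prime power $\ell$. A *variety* is a reduced separated scheme of finite type over $\mathbb F_\ell$. For $k\ge1$ put $q=\ell^k$, $F=\mathbb F_q((t))$ and $O=\mathbb F_q[[t]]$. Let $v$ be the $t$-adic valuation and $|a|=q^{-v(a)}$. The valuation of a vector is the least valuation of its coordinates.

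We omit $k$ from the notation. A *constant* is a positive integer that depends only on the geometric data, and never on $k$, on a radius or on a point.

A *chart* of $X$ is an affine open $U\subset X$ with a closed embedding $i_U:U\to\mathbb A^M$. For integers $a,r\ge0$ put
$$B^U_a=\{x\in U(F):v(i_Ux)\ge-a\},\qquad B^U_{-r}(x)=\{x'\in U(F):v(i_Ux'-i_Ux)\ge r\}.$$

A *rectified variety* is a smooth variety $X$ with a finite cover by charts, called its atlas. One fixes an integer $s\ge0$ such that, for all $k,a,r\ge1$ and all $U,U'$ in the atlas,
$$B^U_{-r-sa}(x)\subset B^{U'}_{-r}(x)\quad\text{whenever }x\in B^U_a\cap B^{U'}_a.\tag{1}$$
Lemma 1 below shows that such an $s$ exists. For an atlas with one chart, one takes $s=0$. The balls of $X$ are
$$B^X_a=\bigcup_U B^U_a,\qquad B^X_{-r}(x)=\bigcup_{U,\ a\ge1\,:\ x\in B^U_a}B^U_{-r-sa}(x),$$
where $U$ runs over the atlas. A chart is itself a rectified variety, and the two notations agree for it. Affine space carries the identity chart. By the ultrametric inequality, the relation $x'\in B^X_{-r}(x)$ is symmetric.

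A *$\mu$-rectified variety* also has an invertible top form $\omega_U$ on each chart of its atlas. It carries the measures
$$\mu^X_a=\sum_U1_{B^U_a}\,|\omega_U|,$$
where Haar measure gives $O$ volume $1$. A function on $X(F)$ is *$r$-smooth* if it is constant on every ball $B^X_{-r}(x)$.

### The theorems

**Theorem 1.** *Let $\gamma:X\to Y$ be a morphism of rectified varieties. There is a constant $C$ such that the following hold for all $k,m\ge1$.*

* **(A)** *For $x\in B^X_m$ we have $\gamma(x)\in B^Y_{Cm}$ and $\gamma(B^X_{-Cm}(x))\subset B^Y_{-m}(\gamma(x))$.*
* **(B)** *If $\gamma$ is étale and $x\in B^X_m$, then $\gamma$ is injective on $B^X_{-Cm}(x)$.*
* **(C)** *If $\gamma$ is smooth and $x\in B^X_m$, then $\gamma(B^X_{-m}(x))\supset B^Y_{-Cm}(\gamma(x))$.*
* **(D)** *If $\gamma$ is an open immersion with complement $Z$, then $B^Y_m\subset B^X_{Cm}\cup\bigcup_{z\in Z(F)}B^Y_{-m}(z)$.*
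* **(E)** *If $\gamma$ is smooth and $X(L)\to Y(L)$ is onto for every infinite field $L\supset\mathbb F_\ell$, then $\gamma(B^X_{Cm})\supset B^Y_m$.*

**Theorem 2.** *Let $\gamma:X\to Y$ be a smooth morphism of $\mu$-rectified varieties. There are constants $C'<C''$ such that the following hold for all $k,m\ge1$ and $0\le j\le m$.*

* **(F)** *If $g$ is an $m$-smooth function on $X(F)$, then $\gamma_*(g\mu^X_j)=f\mu^Y_{C'm}$ for a $C''m$-smooth function $f$ supported in $B^Y_{C'm}$.*
* **(G)** *Let $S$ be $B^X_j$, or any subset of $B^X_j$ that contains $B^X_{-m}(x)$ for each $x\in S$. Then*
$$q^{-C''m}\,1_{\gamma(S)}\,\mu^Y_m\ \le\ \gamma_*(1_S\mu^X_j)\ \le\ q^{C''m}\mu^Y_{C'm}.$$

Parts (B) and (C) are the effective inverse and implicit function theorems.

### What was known

Statements (A)–(G) are the main results of Aizenbud, Gourevitch, Kazhdan and Sayag [1], in the order of their introduction. There they have the form "for every $m$ there is $m'$ such that for every $k$…". That form follows from ours, with $m=0$ covered by $m=1$. The remaining formulations of (G) in [1] are derived at the end of §4.

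These results are applied in [2], and the framework is adapted to varieties over a fixed local field in [3, §7]. The large balls correspond to Kottwitz's norms [6, §18], whose theory already gives the first assertion of (A).

The only earlier proof of (A)–(G) that I know is the one in [1]. It proves (A) through eleven cases and (B) by reduction to a universal standard étale map. It proves (C) through eight cases, which use (A), (B) and a Newton iteration with explicit constants. Parts (D) and (E) need inductions over stratifications. Part (F) takes ten further cases, and (G) takes fifteen.

### What is new

The contribution is the proof. Each of (A)–(E) follows in a few lines, independently of the others, from a dictionary (Lemma 2) and one contraction argument (Lemma 3). It needs no chain of reductions, no formulas for transition maps and no stratification. Both (F) and (G) then follow from one partition into cubes.

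The statements also come out stronger than in [1]. The radii are linear in $m$, and (E) needs surjectivity only over infinite fields, with no extension of scalars. The proof is by contradiction and does not compute the constants. The statements in [1] likewise assert only that uniform bounds exist.

The tool is borrowed. Becker, Denef, Lipshitz and van den Dries [4] and Moret-Bailly [7] use ultraproducts and Hensel lifting to prove approximation theorems of Greenberg's type [5]. In particular, [7] obtains linear bounds by measuring valuations against a varying radius, and our proof of (D) is close to its lifting argument. The ring of "moderate" elements and its ideal of "negligible" ones go back to Robinson [8].

We use no result from these papers. From algebraic geometry we use generic smoothness over a perfect field, and the Jacobian description of smoothness [9]:

**(J)** *Zariski locally on source and target, a smooth morphism is the projection to an affine $Y$ from $X=\{f_1=\dots=f_\nu=0\}\subset Y\times\mathbb A^{\nu+e}$, where $\det(\partial f_i/\partial z_j)_{i,j\le\nu}$ is invertible on $X$. It is étale exactly when $e=0$.*

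## 2. A local ring

Fix a nonprincipal ultrafilter on the positive integers. A statement about $n$ holds *a.e.* if it holds on a set in the ultrafilter. Thus a statement true for all large $n$ holds a.e., and among finitely many exhaustive alternatives one holds a.e.

Let $k_n,m_n\ge1$ be any two sequences of integers, and put $F_n=\mathbb F_{\ell^{k_n}}((t))$. Let $K$ be the field $\prod_nF_n$ modulo equality a.e. With $c$ ranging over the positive integers, define
$$V=\{a\in K:\text{ for some }c,\ v(a_n)\ge-cm_n\text{ a.e.}\},$$
$$\mathfrak m=\{a\in K:\text{ for every }c,\ v(a_n)\ge cm_n\text{ a.e.}\}.$$
Then $V$ is a ring and $\mathfrak m$ is a proper ideal. If $a\in V\setminus\mathfrak m$, then $v(a_n)<cm_n$ a.e. for some $c$, so $a^{-1}\in V$. Hence **$V$ is a local ring** with residue field $\kappa=V/\mathfrak m$. Constant sequences embed $\mathbb F_\ell((t))$ in $V$, so $\kappa$ is infinite.

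For a variety $X$, a point $x\in X(K)$ is the same as a sequence $x_n\in X(F_n)$, defined a.e. and taken up to equality a.e. This identification is compatible with morphisms. For affine $X$ it is immediate from the finitely many defining equations. It follows in general by gluing, since every sequence lies a.e. in one member of a finite affine cover.

As $X$ is separated, $X(V)$ is a subset of $X(K)$. Write $\bar x\in X(\kappa)$ for the reduction of $x\in X(V)$. The only open subset of $\operatorname{Spec}V$ containing the closed point is the whole space. So, for $U\subset X$ open and $x\in X(V)$,
$$\bar x\in U(\kappa)\ \Longrightarrow\ x\in U(V).\tag{2}$$
This observation handles every change of chart below.

Write $x'\approx x$ if $x,x'\in X(V)$ and $\bar x'=\bar x$. Morphisms preserve $V$-points and the relation $\approx$. For a chart $U$ we have $U(V)=\{x\in U(K):i_Ux\in V^M\}$. For $x\in U(V)$, (2) therefore gives
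$$x'\approx x\iff x'\in U(K)\text{ and }i_Ux'-i_Ux\in\mathfrak m^M.\tag{3}$$

**Lemma 1.** *An integer $s$ satisfying (1) exists.*

*Proof.* Otherwise, for each $s=n$ there are integers $k_n,m_n,r_n\ge1$ and points
$$x_n\in B^U_{m_n}\cap B^{U'}_{m_n},\qquad x'_n\in B^U_{-r_n-nm_n}(x_n)\setminus B^{U'}_{-r_n}(x_n).$$
The pair $(U,U')$ is the same a.e. Form $V$ from $k_n,m_n$, and let $\varepsilon=(t^{r_n+nm_n})_n\in\mathfrak m$.

Then $x\in U(V)\cap U'(V)$ and $x'\in U(V)$, and the two points have the same image in $X(V/\varepsilon V)$. By (2), $x'\in U'(V)$, so $i_{U'}x'-i_{U'}x\in\varepsilon V^M$. Hence, for some $c$,
$$v(i_{U'}x'_n-i_{U'}x_n)\ge r_n+(n-c)m_n\ge r_n\quad\text{a.e.},$$
a contradiction. ∎

**Lemma 2 (dictionary).** *Let $X$ be rectified and $x,x'\in X(K)$.*

1. *$x\in X(V)$ if and only if, for some $c$, $x_n\in B^X_{cm_n}$ a.e.*
2. *Let $x\in X(V)$. Then $x'\approx x$ if and only if, for every $c$, $x'_n\in B^X_{-cm_n}(x_n)$ a.e.*

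*Proof.* By (2), $X(V)$ is the union of the sets $U(V)$ over the atlas. This gives part 1.

For part 2, choose $U$ in the atlas and $c_0$ such that $x_n\in B^U_a$ a.e., where $a=c_0m_n$. For these $n$ and all $r\ge1$,
$$B^U_{-r-sa}(x_n)\subset B^X_{-r}(x_n),\qquad B^X_{-r-sa}(x_n)\subset B^U_{-r}(x_n).$$
The first inclusion holds by definition. In the second, the left side is a union of balls $B^{U'}_{-r-s(a+b)}(x_n)$ with $x_n\in B^{U'}_b$, and (1) applies with $a+b$ in place of $a$.

So the condition in part 2 is unchanged when $B^X$ is replaced by $B^U$. It then becomes (3). ∎

**Lemma 3 (Hensel's lemma for $V$).** *Let $\gamma:X\to Y$ be a smooth morphism of varieties. Let $y\in Y(V)$ and $\xi\in X(\kappa)$ satisfy $\gamma(\xi)=\bar y$. Then there is $x\in X(V)$ with $\gamma(x)=y$ and $\bar x=\xi$. If $\gamma$ is étale, $x$ is unique.*

*Proof.* By (2) we may shrink $X$ and $Y$ around $\xi$ and $\bar y$, and so assume the form (J). Substitute $y$ into the equations. Lift the coordinates of $\xi$ to $V$, translate this lift to the origin, and set the last $e$ variables to $0$.

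We obtain $f\in V[z_1,\dots,z_\nu]^\nu$ with $f(0)\in\mathfrak m^\nu$ and $f'(0)\in GL_\nu(V)$. It suffices to show that $f$ has exactly one zero in $\mathfrak m^\nu$. After multiplication by $f'(0)^{-1}$, the equation $f(z)=0$ reads
$$z=b+H(z),$$
where $b\in\mathfrak m^\nu$, and $H$ has coefficients in $V$ and only monomials of degree at least $2$.

Choose representatives $b_n,H_n$, and choose $c$ such that the coefficients of $H_n$ have valuation at least $-cm_n$ a.e. Let $D_n=\{z\in F_n^\nu:v(z)>cm_n\}$. Then a.e. we have $b_n\in D_n$ and
$$v(H_n(z)-H_n(z'))\ge v(z-z')+1\qquad(z,z'\in D_n).$$
Indeed, the difference of the values at $z$ and $z'$ of a monomial of degree at least $2$ is a sum of terms, each equal to some $z_i-z'_i$ times a nonempty product of coordinates of $z$ and $z'$.

Thus $z\mapsto b_n+H_n(z)$ is a contraction of the complete space $D_n$, and has a unique fixed point $z_n$. Taking $z'=0$ above gives $v(z_n)=v(b_n)$. So $(z_n)$ is a solution in $\mathfrak m^\nu$. Any solution in $\mathfrak m^\nu$ is a.e. a fixed point in $D_n$, and so equals this one. ∎

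## 3. Proof of Theorem 1

Each assertion gets weaker as $C$ grows, so we may treat them separately. Suppose that one of them fails for every $C$. For each $n$ choose a counterexample with $C=n$, and form $V$ from its parameters $k_n,m_n$.

On any rectified variety, Lemma 2 gives
$$x_n\in B_{m_n}\text{ a.e.}\ \Longrightarrow\ x\text{ is a }V\text{-point}\ \Longrightarrow\ x_n\in B_{nm_n}\text{ a.e.},$$
and, for a $V$-point $x$,
$$x'_n\in B_{-nm_n}(x_n)\text{ a.e.}\ \Longrightarrow\ x'\approx x\ \Longrightarrow\ x'_n\in B_{-m_n}(x_n)\text{ a.e.}$$
We use these implications to show that the chosen data are a.e. not counterexamples. In (A)–(C), the centres $x_n\in B^X_{m_n}$ define a point $x\in X(V)$.

**(A)** We have $\gamma(x)\in Y(V)$, so $\gamma(x_n)\in B^Y_{nm_n}$ a.e. If $x'_n\in B^X_{-nm_n}(x_n)$, then $x'\approx x$. Hence $\gamma(x')\approx\gamma(x)$, and $\gamma(x'_n)\in B^Y_{-m_n}(\gamma(x_n))$ a.e.

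**(B)** Suppose $x'_n,x''_n\in B^X_{-nm_n}(x_n)$ have the same image. Then $x'\approx x\approx x''$ and $\gamma(x')=\gamma(x'')$. By uniqueness in Lemma 3, $x'_n=x''_n$ a.e.

**(C)** Let $y_n\in B^Y_{-nm_n}(\gamma(x_n))$. Then $y\approx\gamma(x)$. Lemma 3 with $\xi=\bar x$ gives $x'\approx x$ with $\gamma(x')=y$. So $y_n\in\gamma(B^X_{-m_n}(x_n))$ a.e.

**(D)** Let $y_n\in B^Y_{m_n}$, so that $y\in Y(V)$. If $\bar y\in X(\kappa)$, then $y\in X(V)$ by (2), and $y_n\in B^X_{nm_n}$ a.e.

Otherwise the image of $\bar y$ is a point $\eta\in Z$. Let $T\subset Z$ be the smooth locus of the reduced closure of $\eta$. As $\mathbb F_\ell$ is perfect, $T$ contains $\eta$, so $\bar y\in T(\kappa)$. Lemma 3 for $T\to\operatorname{Spec}\mathbb F_\ell$ gives $z\in T(V)$ with $y\approx z$. So $z_n\in Z(F_n)$ and $y_n\in B^Y_{-m_n}(z_n)$ a.e.

**(E)** Let $y_n\in B^Y_{m_n}$, so that $y\in Y(V)$. Since $\kappa$ is infinite, $\bar y=\gamma(\xi)$ for some $\xi\in X(\kappa)$. Lemma 3 gives $x\in X(V)$ with $\gamma(x)=y$. So $y_n\in\gamma(B^X_{nm_n})$ a.e. ∎

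## 4. Proof of Theorem 2

We cut $B^X_m$ into pieces on which $\gamma$ is a linear projection of cubes and all densities are constant.

Let $W$ be any chart of a $\mu$-rectified variety $X$, not necessarily in its atlas. Let $\omega$ be an invertible top form on $W$. On $W(F)$ we have $\mu^X_j=\varphi_j|\omega|$, where
$$\varphi_j(x)=\sum_{U\,:\ x\in B^U_j}|(\omega_U/\omega)(x)|.$$
Note that $\varphi_j(x)>0$ exactly when $x\in B^X_j$.

**Lemma 4.** *There is a constant $C$ such that the following holds for all $k,m\ge1$, $0\le j\le m$ and $x\in B^W_m$. The ball $B^X_{-Cm}(x)$ lies in $B^W_m$, and $\varphi_j$ is constant on it, with value either $0$ or in $[q^{-Cm},q^{Cm}]$.*

*Proof.* As in §3, take counterexamples with $C=n$, given by $k_n,m_n,j_n,x_n$ and $x'_n\in B^X_{-nm_n}(x_n)$. Then $x\in W(V)$ and $x'\approx x$. By (3), $x'_n\in B^W_{m_n}$ a.e.

Let $U$ be in the atlas, and suppose that one of $x_n,x'_n$ lies in $B^U_{j_n}$ a.e. Since $0\le j_n\le m_n$, (3) shows that the other does too. Both $x$ and $x'$ then lie in $(U\cap W)(V)$. The function $h=\omega_U/\omega$ is a unit on $U\cap W$, so $h(x)\in V^\times$ and $h(x')/h(x)\in1+\mathfrak m$. Hence, for some $c$,
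$$v(h(x'_n))=v(h(x_n))\in[-cm_n,cm_n]\quad\text{a.e.}$$
Summing the absolute values over the finitely many such $U$, we see that the data are a.e. not counterexamples. ∎

**Lemma 5.** *Let $\gamma$ be as in Theorem 2. There are constants $C',C_1$ such that, for all $k,m\ge1$, the ball $B^X_m$ has a partition into at most $q^{C_1m}$ open sets $P$ with the following properties.*

1. *$P\subset B^X_{-m}(x)$ for every $x\in P$.*
2. *$\gamma(P)\subset B^Y_{C'm}$, and $1_{\gamma(P)}$ is $C_1m$-smooth.*
3. *For $0\le j\le m$, either $P\cap B^X_j=\emptyset$, or $P\subset B^X_j$ and*
$$\gamma_*(1_P\mu^X_j)=\lambda_{P,j}\,1_{\gamma(P)}\,\mu^Y_{C'm}\quad\text{for a number }\lambda_{P,j}\in[q^{-C_1m},q^{C_1m}].$$

*Proof.* **Coordinates.** In (J), the last $e$ coordinates define an étale map $X\to Y\times\mathbb A^e$. Apply this first to $Y\to\operatorname{Spec}\mathbb F_\ell$ and then to $\gamma$. We get charts $W_1,\dots,W_R$ covering $X$ such that each $W=W_i$ maps into a chart $W'$ of $Y$, with étale maps
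$$w:W\to\mathbb A^{d+e},\qquad w':W'\to\mathbb A^d,\qquad w'\circ\gamma=\mathrm{pr}\circ w.$$
Here $\mathrm{pr}$ is the projection to the first $d$ coordinates. Let $dw$ and $dw'$ be the pull-backs of the standard top forms.

Choose one constant $N\ge2$ that serves as $C$ in all of the following:

* (A)–(C) for the maps $w$, $w'$, $W\to W'$, $W\to X$ and $W'\to Y$;
* (A) for the identity map from $X$ to $X$ with the atlas $(W_i)$;
* Lemma 4 for $(X,W,dw)$ and $(Y,W',dw')$.

Put $r_i=N^im$ and $C'=N^3$. Each of these results, applied with $r_i$ in place of $m$, produces the radius $r_{i+1}$. In particular, (A) gives
$$B^X_m\subset\bigcup_iB^{W_i}_{r_1},\qquad\gamma(B^W_{r_1})\subset B^{W'}_{r_2}\subset B^Y_{r_3}.$$

**Boxes.** For $x\in B^W_{r_1}$ and $y\in B^{W'}_{r_2}$ define
$$P(x)=\{z\in B^W_{-r_6}(x):v(w(z)-w(x))\ge r_7\},$$
$$Q(y)=\{z\in B^{W'}_{-r_5}(y):v(w'(z)-w'(y))\ge r_7\}.$$
By the ultrametric inequality, these are the classes of equivalence relations on $B^W_{r_1}$ and $B^{W'}_{r_2}$. They satisfy
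$$B^W_{-r_8}(x)\subset P(x)\subset B^X_{-r_5}(x),\tag{4}$$
$$B^Y_{-r_9}(y)\subset B^{W'}_{-r_8}(y)\subset Q(y)\subset B^Y_{-r_4}(y).\tag{5}$$
The first inclusion in (5) is (C) for $W'\to Y$. The others are (A) for $w$, $W\to X$, $w'$ and $W'\to Y$, in that order. Property 1 follows from (4).

Fix $x$, and put $y=\gamma(x)$, $P=P(x)$ and $Q=Q(y)$. By (B) and (C), the maps
$$w:P\to w(x)+t^{r_7}O^{d+e},\qquad w':Q\to w'(y)+t^{r_7}O^d$$
are bijections. By (A) for $W\to W'$ and the identity $w'\circ\gamma=\mathrm{pr}\circ w$, we have $\gamma(P)\subset Q$. So these bijections identify $\gamma:P\to Q$ with a projection of cubes. They carry $|dw|$ and $|dw'|$ to Haar measure. Therefore
$$\gamma(P)=Q,\qquad\gamma_*(1_P|dw|)=q^{-er_7}\,1_Q|dw'|.\tag{6}$$

By (5), $Q$ contains $B^Y_{-r_9}(z)$ for each $z\in Q$. By the symmetry of small balls, the complement of $Q$ has the same property. So $1_Q$ is $r_9$-smooth, which gives property 2.

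By Lemma 4 and (4), $\varphi_j$ is constant on $P$, with value $0$ or in $[q^{-r_2},q^{r_2}]$. By Lemma 4 and (5), the density $\psi$ of $\mu^Y_{r_3}$ with respect to $|dw'|$ is constant on $Q$. Its value is nonzero because $y\in B^Y_{r_3}$, so it lies in $[q^{-r_4},q^{r_4}]$. Now (6) gives property 3, with
$$\lambda_{P,j}=q^{-er_7}\varphi_j(x)/\psi(y).$$

**The partition.** The ball $B^X_m$ is the disjoint union of the sets
$$E_i=(B^X_m\cap B^{W_i}_{r_1})\setminus\bigcup_{h<i}B^{W_h}_{r_1}.$$
A box $P$ of $W_i$ that meets $B^X_m$ lies in it, by property 3. If $P$ contains a point $z$ of $B^{W_h}_{r_1}$, then $P\subset B^X_{-r_2}(z)\subset B^{W_h}_{r_1}$ by (4) and Lemma 4. So $E_i$ is a union of boxes of $W_i$.

By (4), these boxes are open, and there are at most $q^{M(r_1+r_8)}$ of them, where $W_i\subset\mathbb A^M$. All the radii and exponents above are bounded by a constant times $m$, so a suitable $C_1$ exists. ∎

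*Proof of Theorem 2.* Take the partition of Lemma 5 and put $C''=2C_1+C'$. An $m$-smooth function $g$ is constant on each $P$, by property 1. Hence
$$\gamma_*(g\mu^X_j)=\Big(\sum_{P\subset B^X_j}g(P)\,\lambda_{P,j}\,1_{\gamma(P)}\Big)\mu^Y_{C'm}.$$
Together with property 2, this proves (F).

The set $S$ in (G) is a union of pieces $P$, by property 1 or 3. So $\gamma_*(1_S\mu^X_j)$ has density $\sum_{P\subset S}\lambda_{P,j}1_{\gamma(P)}$ with respect to $\mu^Y_{C'm}$. This density is at least $q^{-C_1m}$ on $\gamma(S)$, and at most $q^{2C_1m}$ everywhere. Since $\mu^Y_m\le\mu^Y_{C'm}$, (G) follows. ∎

### The other forms of (G) in [1]

Given $m\ge0$, take any $b>m$. Apply (G) with both radii equal to $b$ and $S=B^X_b$. The compact set $\gamma(B^X_b)$ contains the support of $\gamma_*\mu^X_b$, so
$$q^{-C''b}\,1_{\operatorname{supp}\gamma_*\mu^X_b}\,\mu^Y_m\ \le\ \gamma_*\mu^X_b\ \le\ q^{C''b}\mu^Y_{C''b}.$$

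Suppose in addition that $\gamma$ is *effectively surjective*: for each $m$ there is $a>m$ with $\gamma(B^X_a)\supset B^Y_m$ for all $k$. Then (G) with both radii equal to $a$ gives $q^{-C''a}\mu^Y_m\le\gamma_*\mu^X_a$. Hence
$$q^{-b}\mu^Y_m\le\gamma_*\mu^X_b\qquad\text{for every }b\ge C''a.$$

### Remark on the base field

The authors of [1] expect their statements to hold for varieties defined over $\mathbb F_\ell((t))$. The proof above covers this case, because $\mathbb F_\ell((t))\subset V$.

Perfectness of the base field was used only in (D), to know that the closure of $\eta$ is smooth at $\eta$. For this it suffices that $\kappa$ be separable over $\mathbb F_\ell((t))$. Let $p$ be the characteristic. Since $\mathbb F_\ell((t))^{1/p}$ is generated by $t^{1/p}$, MacLane's criterion reduces separability to showing that $t$ is not a $p$-th power in $\kappa$. This holds because $v(a^p-t)\le1$ for every $a\in F_n$.
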